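# An XOR lemma for entangled players with exchangeable questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entangled bias of a two-player XOR game is multiplicative, and for three players it is known to decay exponentially under repetition unless it equals one. We prove exponential decay for any number of players whenever the questions are exchangeable, and more generally under a connectivity condition on their support. Such a game is either won with certainty from a single GHZ state, or its XOR repetition and its parallel repetition both decay exponentially. The result holds for commuting-operator strategies and, for parallel repetition, for answers in any finite abelian group.

**Contents.** Introduction and main result. 1. Preliminaries and terminology. 2. Persistence survives reflection. 3. Persistence survives the merging of questions. 4. Persistence implies splitting for three players. 5. Persistence implies splitting for collapsible questions. 6. Some applications and outlook.

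## Introduction and main result

A basic question about a nonlocal game is whether it becomes exponentially hard when many copies are played at once. We study this question for XOR games.

In such a game $G$, a referee draws questions $x=(x_1,\dots,x_k)$ from a distribution with finite support $Q$ and sends $x_p$ to player $p$. The players answer with elements $a_1,\dots,a_k$ of a finite abelian group $\mathbb A$. They win if $a_1+\dots+a_k=f(x)$, where $f\colon Q\to\mathbb A$ is given. We write $\omega^*(G)\le\omega^{\rm co}(G)$ for the suprema of the winning probability over tensor-product and commuting-operator strategies. In the *parallel repetition* $G^{\wedge n}$, all of $n$ independent copies must be won.

For $\mathbb A=\mathbb Z_2$ one also considers the biases $\beta^*=2\omega^*-1$ and $\beta^{\rm co}=2\omega^{\rm co}-1$. The *XOR repetition* $G^{\oplus n}$ is the game whose target is the sum of the $n$ targets.

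The situation for two players is as simple as possible.

**Theorem 0.1** ([CSUU]). *If $k=2$ and $\mathbb A=\mathbb Z_2$, then $\beta^*(G^{\oplus n})=\beta^*(G)^n$ and $\omega^*(G^{\wedge n})=\omega^*(G)^n$.*

For three players multiplicativity fails. Nevertheless Zhao, Wang and Huang [ZWH] have recently proved that $\beta^*(G)<1$ implies exponential decay of $\beta^*(G^{\oplus n})$, which answers a question of Palazuelos and Vidick [PV]. For general predicates, repetition theorems are available for two entangled players [Yu, OAI], and for more entangled players when the questions are independent [CWY] or anchored [BVY].

More is known about classical players. Exponential parallel repetition was proved for a class of three-player XOR games in [BBKLM], for $k$-player XOR games over prime fields by Braverman and Minzer [BM], and finally for all games (see [Exp]). The classical *bias* need not decay at all, as Mermin's game [Me] shows [BBLV]. We know the preprints [ZWH, BM, Exp] only from abstracts and excerpts, and our proofs use nothing from them.

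We allow an arbitrary number of entangled players. Our main case is that $Q$ is *symmetric*, that is, invariant under all permutations of the players. This holds whenever the questions are exchangeable. No symmetry is required of $f$.

The proof needs only the following weaker property. For a set $S$ of players, put $x_S=(x_r)_{r\in S}$. A player $p\notin S$ is *linked* to $S$ if the bipartite graph with edges $(x_p,x_S)$, $x\in Q$, is connected. Equivalently, no non-constant function on $Q$ is known both to $p$ and to the coalition $S$.

We call $Q$ *collapsible* if the players can be numbered in such a way that, for each $p\ge4$, the set $\{1,\dots,p-1\}$ is the disjoint union of two sets to both of which $p$ is linked. We also use the word for a union of such pieces, provided no question of any player occurs in two of them. Every three-player support is collapsible, and so is every symmetric one (Lemma 1.1).

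**Theorem 0.2.** *Let $G$ be a $k$-player XOR game over $\mathbb A$ whose support $Q$ is symmetric or, more generally, collapsible. Then the following are equivalent:*

*(a) for every character $\chi$ of $\mathbb A$ there are unimodular functions $h_1,\dots,h_k$ with $\chi(f(x))=h_1(x_1)\cdots h_k(x_k)$ on $Q$;*

*(b) $G$ can be won with certainty from a GHZ state of local dimension $|\mathbb A|$;*

*(c) $\omega^{\rm co}(G)=1$;*

*(d) there is no $\lambda<1$ such that $\omega^{\rm co}(G^{\wedge n})\le\lambda^n$ for all $n$.*

*For $\mathbb A=\mathbb Z_2$ they are also equivalent to each of:*

*(e) there is no $\lambda<1$ such that $\beta^{\rm co}(G^{\oplus n})\le\lambda^n$ for all $n$;*

*(f) the classical bias of $G^{\oplus n}$ is bounded away from zero.*

In particular, $\omega^*(G)<1$ excludes (b), and therefore implies exponential decay in both entangled models.

For $\mathbb A=\mathbb Z_2$, the equivalence of (a), (b) and (c) was known in two cases. It is due to Bene Watts, Harrow, Kanwar and Natarajan [WHKN] for symmetric games and to Bene Watts and Helton [WH] for three players. Our contribution is the decay. For $k=3$ it extends the theorem of [ZWH] to commuting operators and general $\mathbb A$. For $k\ge4$ it cannot be obtained by grouping the players into three coalitions (Example 6.1). We do not settle the problem for arbitrary supports with four or more players, and we give no estimate of $\lambda$.

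Several of our tools come from the analysis of classical $k$-wise correlations. Random restrictions, the path trick and the merging of symbols are taken from Bhangale, Khot and Minzer [BKM]. They were applied in [BBKLM] to prove the classical counterpart of Theorem 4.1 for pairwise connected questions. The swap of coordinates, and the idea of removing a player by replacing it with a product function, are due to Bhangale, Khot, Liu and Minzer [BKLM]. We prove all the versions that we need.

The paper is organized as follows.

Section 1 reformulates the problem in terms of phase games and proves the elementary implications.

Section 2 provides a Cauchy–Schwarz inequality in which the two copies of an entangled player remain separate players. Section 3 uses a spectral gap to identify questions.

Section 4 treats three players. We enlarge the support until it carries a group, and read off condition (a) from a character of this group.

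Section 5 contains the step from $k$ to $k-1$ players and completes the proof of Theorem 0.2. Section 6 gives an example and an application to communication complexity.

## 1. Preliminaries and terminology

We begin with examples of collapsible supports.

**Lemma 1.1.** *$Q$ is collapsible in each of the following cases:*

*(i) $Q$ is symmetric;*

*(ii) the projection of $Q$ to any $\lfloor k/2\rfloor+1$ players is a product set.*

*Proof.* We may assume $k\ge4$.

(i) Join two symbols if they occur in a common tuple of $Q$. The components of this graph divide $Q$ into symmetric pieces with disjoint sets of symbols, so we may assume that the graph is connected.

Let $y\ne y'$ be joined, and let $r\ne p$ be players. By symmetry, $Q$ contains a tuple with $y$ in place $p$ and $y'$ in place $r$. It also contains the tuple with these two entries exchanged. The two tuples agree outside $\{p,r\}$. Hence $p$ is linked to every set that omits $p$ and one further player. For $p\ge4$ take the sets $\{1\}$ and $\{2,\dots,p-1\}$.

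(ii) Divide $\{1,\dots,p-1\}$ into two sets of at most $\lfloor k/2\rfloor$ players. Both bipartite graphs are complete. ∎

Our constructions change the number of players and produce complex targets, so we work in a larger class of games. The unit circle is denoted by $\mathbb T$, and inner products are linear in the second variable.

**Definition 1.2.** A *phase game* $\mathcal G$ consists of a finite probability space $(\Omega,\mu)$ without null points, a function $\varphi\colon\Omega\to\mathbb C$ with $|\varphi|\le1$, and a random variable $X_p$ for each member $p$ of a finite set of players. The alphabet of $p$ is the range of $X_p$.

A *strategy* consists of a unit vector $\psi$ in a Hilbert space, mutually commuting von Neumann algebras $\mathcal M_p$ on this space, and contractions $A_p(x)\in\mathcal M_p$. The *bias* is the supremum over strategies
$$
\beta(\mathcal G)=\sup\Big|\,\mathbb E\,\varphi\,\big\langle\psi,\prod\nolimits_pA_p(X_p)\psi\big\rangle\Big|.
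$$

The product $\mathcal G\otimes\mathcal G'$ of two games with the same players has space $\Omega\times\Omega'$, phase $\varphi\otimes\varphi'$ and questions $(X_p,X_p')$. We have
$$
\beta(\mathcal G)\beta(\mathcal G')\le\beta(\mathcal G\otimes\mathcal G')\le\beta(\mathcal G)\,\mathbb E|\varphi'|. \tag{1.1}
$$
The first inequality follows by tensoring strategies, and the second by fixing the point of $\Omega'$. By Fekete's lemma the *rate*
$$
\rho(\mathcal G)=\lim_n\beta(\mathcal G^{\otimes n})^{1/n}
$$
exists, and $\beta(\mathcal G^{\otimes n})\le\rho(\mathcal G)^n$ for every $n$. Moreover $\rho(\mathcal G)\le\mathbb E|\varphi|$.

**Definition 1.3.** A phase game is *persistent* if $\rho(\mathcal G)=1$. It *splits* if $\varphi=\prod_ph_p(X_p)$ with unimodular functions $h_p$.

The phase of a persistent game is unimodular. Splitting clearly implies persistence, and our task is the converse.

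**Lemma 1.4.** *Each of the following operations preserves persistence.*

*(i) Regrouping: every old player is assigned to a new player whose question determines the old question.*

*(ii) Multiplying $\varphi$ by a unimodular function of the question of one player.*

*(iii) Pulling back $\varphi$ and all $X_p$ along any map $\theta\colon\Omega'\to\Omega$, where $(\Omega',\mu')$ is any finite probability space without null points.*

*Proof.* In (i) a new player uses the product of the operators of the old players assigned to it. In (ii) the player compensates by a scalar.

For (iii), let $\mathcal G'$ be the new game. Write $\mu=\alpha\,\theta_*\mu'+(1-\alpha)\nu$ with $0<\alpha<1$ and a probability measure $\nu$. Expand $\mu^{\otimes n}$ and fix the coordinates drawn from $\nu$. This gives
$$
\beta(\mathcal G^{\otimes n})\le\big(1-\alpha+\alpha\rho(\mathcal G')\big)^n,
$$
so $\rho(\mathcal G')=1$. ∎

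By (iii), persistence does not depend on the weights $\mu$, and we shall often leave them unspecified.

**Lemma 1.5.** *Fix $\Omega$, $\mu$ and the questions, and write $\mathcal G[\varphi]$ for the game with phase $\varphi$. Let $K$ be a compact set of phases with $\rho(\mathcal G[\varphi])<1$ for all $\varphi\in K$. Then there is $\lambda<1$ such that*
$$
\beta(\mathcal G[\varphi_1]\otimes\dots\otimes\mathcal G[\varphi_n])\le\lambda^n\qquad(n\ge1,\ \varphi_1,\dots,\varphi_n\in K).
$$

*Proof.* Cover $K$ by finitely many, say $m$, balls in the supremum norm. We can choose them so that each centre $\varphi$ and radius $\eta$ satisfy $\rho(\mathcal G[\varphi])+\eta\le\lambda_0$, for some $\lambda_0<1$.

One ball contains $n'\ge n/m$ of the $\varphi_i$. Discard the other factors by (1.1), and expand the remaining ones as $\varphi+(\varphi_i-\varphi)$. By (1.1) again, the bias is at most $(\rho(\mathcal G[\varphi])+\eta)^{n'}\le\lambda_0^{n/m}$. ∎

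We can now dispose of the easy implications.

*Proof of Theorem 0.2, elementary implications.* (a) ⇒ (b). The cyclic factors of $\mathbb A$ can be treated separately. So let $\mathbb A=\mathbb Z_m$, $\zeta=e^{2\pi i/m}$ and $\zeta^{f(x)}=\prod_ph_p(x_p)$. The players share
$$
m^{-1/2}\sum_{s=0}^{m-1}|s\rangle^{\otimes k}.
$$
Player $p$ applies $|s\rangle\mapsto h_p(x_p)^s|s\rangle$ and measures in the basis $m^{-1/2}\sum_s\zeta^{as}|s\rangle$, $a\in\mathbb Z_m$. The amplitude of $(a_1,\dots,a_k)$ is proportional to $\sum_s\zeta^{s(f(x)-\sum_p a_p)}$. It vanishes unless the players win.

(b) ⇒ (c) is trivial. Independent play shows that (c) implies (d) and (e).

(a) ⇒ (f). By (a), the $\pm1$-valued target of $G^{\oplus n}$ equals $\operatorname{Re}\prod_ph_p^{\otimes n}$. This is a signed sum of $2^{k-1}$ products of real local functions bounded by $1$. One of these products has correlation at least $2^{1-k}$ with the target in absolute value, and it defines a randomized classical strategy.

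(f) ⇒ (e) is clear. ∎

## 2. Persistence survives reflection

The usual operator form of the Cauchy–Schwarz inequality, as used for XOR games in [BBBLL], replaces $A_p(x)$ by $A_p(x)^*A_p(x')$. The two factors need not commute, so they must stay with one player. We need to separate them.

**Definition 2.1.** Let $I$ be a set of players of $\mathcal G$. The *reflection* $D_I\mathcal G$ is the following game.

- Its space consists of the pairs $(\omega,\omega')$ with $X_I(\omega)=X_I(\omega')$. Both points have law $\mu$, and they are conditionally independent given $X_I$.
- Its phase is $\varphi(\omega)\overline{\varphi(\omega')}$.
- The players in $I$ are removed. Every other player $p$ is replaced by two players, with questions $X_p(\omega)$ and $X_p(\omega')$.

**Proposition 2.2.** *We have $\beta(\mathcal G)^2\le\beta(D_I\mathcal G)$. In particular, $D_I\mathcal G$ is persistent if $\mathcal G$ is.*

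The new state will be the canonical purification of the state of the remaining players [Wo, DF]. We obtain it from the standard form.

**Theorem 2.3** ([Ha]). *Every von Neumann algebra $\mathcal N$ has a faithful normal representation on a Hilbert space $\mathcal K$, with an antiunitary involution $J$ and a self-dual cone $\mathcal P\subset\mathcal K$, such that:*

*(i) $J\mathcal NJ=\mathcal N'$;*

*(ii) $aJaJ\,\mathcal P\subset\mathcal P$ for all $a\in\mathcal N$;*

*(iii) every normal state on $\mathcal N$ is the vector state of some $\xi\in\mathcal P$.*

*Proof of Proposition 2.2.* Take a strategy on a Hilbert space $\mathcal H$, and let $\mathcal N$ be generated by the $\mathcal M_p$ with $p\notin I$. Put
$$
m(x)=\prod_{p\in I}A_p(x_p),\qquad a(x)=\mathbb E\Big[\varphi\prod_{p\notin I}A_p(X_p)\,\Big|\,X_I=x\Big]\in\mathcal N .
$$
The bias of the strategy is $|\mathbb E\langle\psi,m(X_I)a(X_I)\psi\rangle|$.

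Let $\xi\in\mathcal P$ represent the state $\langle\psi,\cdot\,\psi\rangle$ on $\mathcal N$. By (ii), the sesquilinear form
$$
s(a,b)=\langle\xi,aJbJ\xi\rangle
$$
on $\mathcal N$ is positive semidefinite.

Define $v\colon\mathcal K\to\mathcal H$ by $v(a\xi)=a\psi$, and by $v=0$ on $(\mathcal N\xi)^\perp$. This is a partial isometry which intertwines the two representations of $\mathcal N$. If $m$ is a contraction on $\mathcal H$ commuting with $\mathcal N$, then (i) gives $v^*mv=JbJ$ for a contraction $b\in\mathcal N$. Therefore
$$
|\langle\psi,ma\psi\rangle|^2=|s(a,b)|^2\le s(a,a)\,s(b,b)\le s(a,a)\qquad(a\in\mathcal N).
$$
The square of the bias is thus at most
$$
\mathbb E\,s(a(X_I),a(X_I))=\mathbb E\,\varphi(\omega)\overline{\varphi(\omega')}\Big\langle\xi,\prod_{p\notin I}A_p(X_p(\omega))\prod_{p\notin I}JA_p(X_p(\omega'))J\,\xi\Big\rangle .
$$
The algebras $\mathcal M_p$ and $J\mathcal M_pJ$, $p\notin I$, commute mutually on $\mathcal K$. So the right side is at most $\beta(D_I\mathcal G)$.

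The last assertion follows from $D_I(\mathcal G^{\otimes n})=(D_I\mathcal G)^{\otimes n}$. ∎

Two reflections yield the path trick for entangled players.

**Definition 2.4.** Let $p$ be a player and $S$ a set of other players. The *path game* $\mathcal G^{p,S}$ lives on the triples $(\omega_1,\omega_2,\omega_3)$ with
$$
X_p(\omega_1)=X_p(\omega_2),\qquad X_S(\omega_2)=X_S(\omega_3).
$$
Its phase is $\varphi(\omega_1)\overline{\varphi(\omega_2)}\varphi(\omega_3)$. Player $p$ receives $X_p(\omega_3)$, each $r\in S$ receives $X_r(\omega_1)$, and every other player $r$ receives $(X_r(\omega_1),X_r(\omega_2),X_r(\omega_3))$.

The diagonal triples form a copy of $\mathcal G$ inside $\mathcal G^{p,S}$.

**Corollary 2.5.** *If $\mathcal G$ is persistent, then so is $\mathcal G^{p,S}$.*

*Proof.* Reflect along $\{p\}$, which gives pairs $(\omega_1,\omega_2)$. Then reflect along the copies of the players in $S$ that belong to $\omega_2$, and call the new pair $(\omega_4,\omega_3)$. The resulting game is persistent. Its points are the triples of Definition 2.4, together with a point $\omega_4$ satisfying $X_p(\omega_4)=X_p(\omega_3)$. Its phase is
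$$
\varphi(\omega_1)\overline{\varphi(\omega_2)}\varphi(\omega_3)\overline{\varphi(\omega_4)}.
$$
By Lemma 1.4(iii) we may let $\omega_4$ be a fixed function of $X_p(\omega_3)$. Assign all players belonging to $\omega_4$ to $p$, and each remaining copy of a player $r$ to $r$. Finally remove the factor $\overline{\varphi(\omega_4)}$ by Lemma 1.4(ii). ∎

## 3. Persistence survives the merging of questions

Fix a player $p$. Let $Z=X_p$, and let $W$ be the tuple of all other questions. Denote by $[Z]$ the connected component of $Z$ in the bipartite graph with edges $(Z(\omega),W(\omega))$. This component is determined by $Z$, and it is also determined by $W$.

**Proposition 3.1.** *Let $\mathcal G$ be persistent. There is a unimodular function $h$ such that $\varphi\,h(Z)$ is a function of $W$. Moreover the* merged game, *with phase $\varphi\,h(Z)$ and with question $[Z]$ for player $p$, is persistent.*

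*Proof.* Consider the contraction
$$
\Phi\colon L^2(Z)\to L^2(W),\qquad \Phi g=\mathbb E[\varphi\,g(Z)\mid W].
$$
The fixed space $F$ of $\Phi^*\Phi$ consists of those $g$ for which $\varphi\,g(Z)$ is a function of $W$. It is stable under multiplication by functions of $[Z]$. On each component, a function in $F$ has constant modulus and is determined by one of its values.

Hence there is $h\in F$, with $|h|\in\{0,1\}$, such that the orthogonal projection onto $F$ is
$$
\Pi g=h\,\mathbb E\big[\bar hg\,\big|\,[Z]\big].
$$
Put $\kappa=\|\Phi(1-\Pi)\|<1$. Let $\rho'$ be the rate of the merged game formed with this $h$. It suffices to show $\rho'=1$, because $\rho'\le\mathbb E|h(Z)|$ then forces $|h|=1$.

Take a strategy for $\mathcal G^{\otimes n}$. Let $C$ be the operator-valued function of player $p$, and let $B$ be the product of the other ones. The bias is $|\langle B^*\psi,\Phi^{\otimes n}C\psi\rangle|$, where the inner product is that of a vector-valued $L^2$-space.

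Decompose $C=\sum_{L\subset\{1,\dots,n\}}C_L$, where $C_L$ is obtained by applying $1-\Pi$ in the coordinates of $L$ and $\Pi$ in the others. Let $0<\varepsilon<1/2$. The vectors $\Phi^{\otimes n}C_L\psi$ are mutually orthogonal and have norm at most $\kappa^{|L|}\|C_L\psi\|$. So the sets with $|L|>\varepsilon n$ together contribute at most $\kappa^{\varepsilon n}$.

Since $\Pi$ is contractive for the supremum norm, the values of $C_L$ have norm at most $2^{|L|}$. Fix the coordinates in $L$. Then $2^{-|L|}C_L$ becomes $\prod_{i\notin L}h(Z_i)$ times a contraction in $\mathcal M_p$ that depends only on the $[Z_i]$, $i\notin L$. This is a strategy for $n-|L|$ copies of the merged game. Thus
$$
\beta(\mathcal G^{\otimes n})\le\kappa^{\varepsilon n}+(\rho')^{(1-\varepsilon)n}\sum_{j\le\varepsilon n}\binom nj2^j .
$$
If $\rho'<1$, the right side decays exponentially for small $\varepsilon$. This contradicts persistence. ∎

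The first assertion of the proposition has two immediate consequences.

**Corollary 3.2.** *The phase of a persistent game is a function of the questions. A persistent game with two players splits.*

## 4. Persistence implies splitting for three players

This section establishes the base of our induction. No assumption is made on the support.

**Theorem 4.1.** *A persistent phase game with three players splits.*

The proof is given at the end of the section. We first absorb the phases into the alphabets.

**Definition 4.2.** A *configuration* consists of three sets $U,V,W$ with free actions of $\mathbb T$, and a set $R\subset U\times V\times W$ which projects onto each factor. We require that, for $(u,v,w)\in R$ and $a,b,c\in\mathbb T$,
$$
(au,bv,cw)\in R\iff abc=1 .
$$
A *morphism* is a triple of equivariant maps which sends triples of the one configuration to triples of the other.

The configuration *splits* if there are equivariant maps $e_U,e_V,e_W$ into $\mathbb T$ with $e_U(u)e_V(v)e_W(w)=1$ on $R$.

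A *crossing* is a move from $(u,w')$ to $(u',w)$, where $(u,v,w)\in R$ and $(u',v,w')\in R$ for some $v$. The reverse of a crossing is a crossing.

By Corollary 3.2, a persistent three-player game defines a configuration. Its triples are
$$
\big((x,a),(y,b),(z,c)\big),\qquad (x,y,z)\text{ in the support},\quad \varphi(x,y,z)\,abc=1 .
$$
If this configuration has a morphism into one that splits, then it splits itself. In that case the game splits too, since
$$
\varphi(x,y,z)=e_U(x,1)\,e_V(y,1)\,e_W(z,1).
$$

We consider three properties of a configuration. The second is a form of the Reidemeister closure condition from the theory of webs.

- **(L)** Any two entries of a triple in $R$ determine the third.
- **(P)** If $(u,v_1,w_1)$, $(u,v_2,w)$ and $(u_3,v_3,w)$ lie in $R$, then $(u_3,v,w_1)\in R$ for an element $v$ which depends only on $v_1,v_2,v_3$. The same holds after any permutation of the three factors.
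- **(C)** If an even number of crossings leads from $(u,w)$ to $(au,w)$, where $a\in\mathbb T$, then $a=1$.

**Lemma 4.3.** *The configuration of a persistent three-player game satisfies* (C).

*Proof.* Reflect along the second player. This gives pairs of triples $(x,y,z)$ and $(x',y,z')$, and four players. Regroup them into two players with questions $(x,z')$ and $(x',z)$. By Corollary 3.2,
$$
\varphi(x,y,z)\overline{\varphi(x',y,z')}=F_1(x,z')F_2(x',z)
$$
with unimodular functions $F_1,F_2$, which we extend arbitrarily to all pairs. Put
$$
\Psi_1\big((x,a),(z,c)\big)=F_1(x,z)\,a\bar c,\qquad \Psi_2\big((x,a),(z,c)\big)=\overline{F_2(x,z)}\,a\bar c .
$$
Two triples of the configuration with the same middle entry satisfy $\varphi(x,y,z)\,ac=\varphi(x',y,z')\,a'c'$. This says that $\Psi_1(u,w')=\Psi_2(u',w)$ for every crossing.

Hence $\Psi_1$ is unchanged by two consecutive crossings. Since $\Psi_1(au,w)=a\Psi_1(u,w)$, property (C) follows. ∎

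**Lemma 4.4.** *The configuration of a persistent three-player game has a morphism into a configuration satisfying* (L), (P) *and* (C).

*Proof.* We use two operations which preserve persistence, and describe them for one choice of roles.

*Merging* for the third player induces the morphism given by $(z,c)\mapsto([z],c\,\overline{h(z)})$ and the identity on the other factors. In the merged configuration, the first two entries of a triple determine the third.

*Passing to the path game* $\mathcal G^{1,\{3\}}$ induces the morphism given by $(y,b)\mapsto((y,y,y),b)$ and the identity on the other factors. Take three triples as in (P), with $v_j=(y_j,b_j)$. Multiply the defining equations of the first and third, and divide by that of the second. This shows that the new configuration contains
$$
\big(u_3,\ ((y_1,y_2,y_3),\,b_1\bar b_2b_3),\ w_1\big). \tag{4.1}
$$

Apply the three merging operations and the six path operations cyclically, infinitely often. Let $R$ be the direct limit of the resulting configurations. Any finite set of equalities and memberships that holds in the limit already holds at all sufficiently late stages. Therefore $R$ is a configuration, and it inherits (C) from Lemma 4.3.

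Two triples which agree in two entries are identified by a later merging. This gives (L).

The element $v$ in (P) exists by (4.1). Any two instances of (P) with the same $v_1,v_2,v_3$ occur at a common stage where the relevant path operation is applied, so (4.1) supplies the same $v$ for both. By (L), each instance admits only one $v$. Hence $v$ depends only on $v_1,v_2,v_3$. ∎

**Lemma 4.5.** *A configuration satisfying* (L), (P) *and* (C) *splits.*

*Proof.* By (L), each $v\in V$ defines a bijection $\sigma_v\colon u\mapsto w$ from a subset of $U$ onto a subset of $W$, through the condition $(u,v,w)\in R$. Call these subsets *blocks*. They are $\mathbb T$-invariant, and
$$
\sigma_{av}(u)=\sigma_v(au)=\bar a\,\sigma_v(u)\qquad(a\in\mathbb T). \tag{4.2}
$$

Any two blocks are equal or disjoint. Indeed, if $R$ contains triples $(u,v,\cdot)$, $(u,v',\cdot)$ and $(u',v',\cdot)$, then by (P) it contains a triple $(u',v,\cdot)$. The same argument applies in $W$. So the maps $\sigma_v$ and their inverses generate a groupoid of bijections between blocks. By (P), every composable product $\sigma_{v_1}\sigma_{v_2}^{-1}\sigma_{v_3}$ is again of the form $\sigma_v$.

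The connected components of this groupoid can be treated separately, so assume that there is only one. Fix $\sigma=\sigma_{v_0}$, with domain $D$. Let $\Gamma$ be the group of those bijections $D\to D$ that belong to the groupoid. By (4.2), $\Gamma$ contains $\mathbb T$.

By induction on the length of $g\in\Gamma$, we have $\sigma g=\sigma_v$ for some $v$. If $g$ has a fixed point, then (L) gives $v=v_0$, so $g=1$. Thus $\Gamma$ acts freely on $D$.

We claim that $\mathbb T\cap[\Gamma,\Gamma]=\{1\}$. For points of $D$, write $(u,u')\equiv(u_1,u_1')$ if an even number of crossings leads from $(u,\sigma u')$ to $(u_1,\sigma u_1')$. This is an equivalence relation. For $g\in\Gamma$ we have the two crossings
$$
(u,\sigma gu')\longrightarrow(u',\sigma gu)\longrightarrow(gu,\sigma u').
$$
The first comes from the element $v$ with $\sigma_v=\sigma g$, and the second from $v_0$. Hence $(u,gu')\equiv(gu,u')$. For $g_1,g_2\in\Gamma$ it follows that
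$$
(g_1g_2u,u')\equiv(g_2u,g_1u')\equiv(u,g_2g_1u')\equiv(g_2g_1u,u').
$$
The elements $g$ with $(gu,u')\equiv(u,u')$ for all $u,u'$ form a subgroup, and we have just seen that it contains every commutator. Now (C) proves the claim.

Consequently $\mathbb T$ embeds into the abelianization of $\Gamma$. As $\mathbb T$ is divisible, there is a homomorphism $\chi\colon\Gamma\to\mathbb T$ which is the identity on $\mathbb T$. As the action is free, there is $e\colon D\to\mathbb T$ with $e(gu)=\chi(g)e(u)$.

For each block $E$ choose a bijection $\tau_E\colon D\to E$ in the groupoid, with $\tau_D=1$. Extend $e$ to all blocks by $e(\tau_Eu)=e(u)$. Define
$$
e_U=e,\qquad e_W=\bar e,\qquad e_V(v)=\chi(\tau_{E'}^{-1}\sigma_v\tau_E)\quad\text{for }\sigma_v\colon E\to E' .
$$
These three maps are equivariant by (4.2). Finally $e(\sigma_vu)=e_V(v)e(u)$, which is the required identity on $R$. ∎

*Proof of Theorem 4.1.* By Lemmas 4.4 and 4.5, the configuration of the game has a morphism into one that splits. ∎

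## 5. Persistence implies splitting for collapsible questions

We now pass to any number of players.

**Theorem 5.1.** *A persistent phase game splits if the support of its questions is collapsible.*

This will follow from Theorem 4.1 and the next result, which replaces one entangled player by a scalar function. Fix a player $p$ with alphabet $Y$. For $h\colon Y\to\mathbb T$, let $\mathcal G_h$ be the game obtained by removing $p$ and changing the phase to $\varphi\,h(X_p)$.

**Theorem 5.2.** *Let $\mathcal G$ be persistent, with at least two players. Suppose that the players other than $p$ are divided into two sets $S$ and $S'$, to both of which $p$ is linked. Then $\mathcal G_h$ is persistent for some $h\colon Y\to\mathbb T$.*

The idea is that player $p$ can forget the order of its questions. What remains takes only polynomially many values and can be removed by Fourier expansion.

The *type* of a sequence in $Y^N$ is the vector of multiplicities of its letters. Let $\mathcal G^{(N)}$ be the game $\mathcal G^{\otimes N}$, modified so that $p$ receives only the type of its sequence of questions.

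**Lemma 5.3.** *In the setting of Theorem 5.2, suppose that there are maps $\alpha,\gamma\colon Y\to\Omega$ such that*
$$
X_p(\alpha(y))=X_p(\gamma(y))=y,\qquad X_S\circ\alpha\ \text{ and }\ X_{S'}\circ\gamma\ \text{ are constant}. \tag{5.1}
$$
*Then $\mathcal G^{(N)}$ is persistent for every power $N$ of two.*

*Proof.* The case $N=1$ is the hypothesis. Suppose that $\mathcal G^{(N)}$ is persistent. For $\eta\in\Omega^N$, write $t(\eta)$ for the question of $p$. We keep the notation $\varphi$ and $X_r$ for the phase and the other questions on $\Omega^N$.

We reflect three times.

1. Reflect along $\{p\}$. This gives pairs $(\eta_1,\omega_1)$ of equal type.
2. Reflect along the players in $S$ belonging to $\omega_1$. Call the new pair $(\eta_2,\omega_2)$.
3. Reflect along the players in $S'$ belonging to $\omega_1$ or $\omega_2$. Give the copy of the first pair the index $4$, and the copy of the second pair the index $3$.

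The result is a persistent game $\mathcal R$. Its points are the tuples $(\eta_j,\omega_j)_{j=1}^4$ with $t(\eta_j)=t(\omega_j)$ and
$$
\begin{aligned}
X_S(\omega_1)&=X_S(\omega_2),&X_{S'}(\omega_2)&=X_{S'}(\omega_3),\\
X_S(\omega_3)&=X_S(\omega_4),&X_{S'}(\omega_4)&=X_{S'}(\omega_1).
\end{aligned}\tag{5.2}
$$
Its phase is $\Delta(\eta)\overline{\Delta(\omega)}$, where
$$
\Delta(\eta)=\varphi(\eta_1)\overline{\varphi(\eta_2)}\varphi(\eta_3)\overline{\varphi(\eta_4)}.
$$
All players belonging to the $\omega_j$ have disappeared. The remaining players have the questions $X_r(\eta_j)$, for $r\ne p$ and $1\le j\le4$.

*Claim.* Let $t_1,\dots,t_4$ be types of length $N$ with $t_1+t_3=t_2+t_4$. Then there are $\omega_1,\dots,\omega_4\in\Omega^N$ of these types which satisfy (5.2) and $\Delta(\omega)=1$.

In a single coordinate, and for any $y,y'\in Y$, consider the quadruples
$$
\big(\gamma(y),\gamma(y),\gamma(y'),\gamma(y')\big)\qquad\text{and}\qquad\big(\alpha(y),\alpha(y'),\alpha(y'),\alpha(y)\big).
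$$
By (5.1), both satisfy (5.2), and both have alternating phase $1$. In both, the questions of $p$ in places $1$ and $3$ are $(y,y')$. Those in places $2$ and $4$ are $(y,y')$ in the first quadruple and $(y',y)$ in the second.

The multisets $(t_1-t_2)_+\le t_1$ and $(t_2-t_1)_+=(t_3-t_4)_+\le t_3$ have the same size $d$. Choose sequences $(y_i)$ and $(y_i')$, of types $t_1$ and $t_3$, whose first $d$ entries form these multisets. Exchanging the first $d$ entries produces sequences of types $t_2$ and $t_4$. So we may use the second quadruple for $i\le d$ and the first for $i>d$. This proves the claim.

For each type $t$ of length $2N$, fix a pair $(\eta_2(t),\eta_4(t))\in\Omega^N\times\Omega^N$ of total type $t$. Given $(\eta_1,\eta_3)\in\Omega^{2N}$ of total type $t$, complete it by $\eta_2(t)$, $\eta_4(t)$ and the $\omega_j$ of the claim. This defines a map from $\Omega^{2N}$ into the space of $\mathcal R$. The pullback of $\mathcal R$ along this map is persistent, and its phase is
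$$
\varphi(\eta_1)\varphi(\eta_3)\cdot\overline{\varphi(\eta_2(t))\,\varphi(\eta_4(t))}.
$$
The questions of the players belonging to $\eta_2$ and $\eta_4$ are functions of $t$. Assign all these players to $p$, with question $t$. Assign the two remaining copies of each $r\ne p$ to $r$. The conjugated factor depends only on $t$ and is removed by Lemma 1.4(ii). What is left is $\mathcal G^{(2N)}$. ∎

*Proof of Theorem 5.2.* We first arrange (5.1). Passing to $\mathcal G^{p,S}$ keeps the vertices of the bipartite graph of $(X_p,X_S)$, and joins the ends of all walks of length three. This graph is connected, so finitely many repetitions make it complete. We then have a map $\alpha$.

The alphabet $Y$ has not changed, and the new game contains a copy of the old one. Hence $p$ is still linked to $S'$. Repeating the procedure with $S'$ gives $\gamma$, while $\alpha$ survives in the diagonal copy.

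The enlarged game is persistent by Corollary 2.5. If the theorem holds for it, then it holds for $\mathcal G$ by Lemma 1.4. So we may assume (5.1).

Suppose that no $\mathcal G_h$ is persistent. Apply Lemma 1.5 to the compact family $\{\mathcal G_h:h\in\mathbb T^Y\}$, and let $\lambda<1$ be the constant obtained.

Take a strategy for $(\mathcal G^{(N)})^{\otimes n}$. Regard types as elements of $\mathbb Z_{N+1}^Y$, and extend the function $A_p$ by zero to $(\mathbb Z_{N+1}^Y)^n$. Its Fourier expansion reads
$$
A_p(t_1,\dots,t_n)=\sum_{h_1,\dots,h_n}\widehat A(h_1,\dots,h_n)\prod_{i=1}^n\prod_{y\in Y}h_i(y)^{t_i(y)} .
$$
Here each $h_i$ runs over the functions from $Y$ to the $(N+1)$-th roots of unity. The coefficients are contractions in $\mathcal M_p$.

A coefficient does not depend on the questions, so any other player can take it over. The scalar factor is the product of the values of $h_i$ at the $N$ original questions of $p$ in block $i$, taken over all blocks. Each of the $(N+1)^{|Y|n}$ terms therefore contributes at most
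$$
\beta\big(\mathcal G_{h_1}^{\otimes N}\otimes\dots\otimes\mathcal G_{h_n}^{\otimes N}\big)\le\lambda^{Nn}.
$$
Thus $\rho(\mathcal G^{(N)})\le(N+1)^{|Y|}\lambda^N$. This is less than $1$ for large $N$, which contradicts Lemma 5.3. ∎

*Proof of Theorem 5.1.* Each piece of the support defines a persistent game, by Lemma 1.4(iii). Splittings of the pieces combine to a splitting of the whole, since their alphabets are disjoint. So assume that there is one piece, with the players numbered as in the definition of collapsibility.

For $k\le3$ apply Theorem 4.1, after adding players with constant questions if necessary. For $k\ge4$, Theorem 5.2 with $p=k$ gives a persistent game $\mathcal G_h$ with $k-1$ players. Its questions are again collapsible. By induction $\varphi\,h(X_k)=\prod_{p<k}h_p(X_p)$, so $\mathcal G$ splits. ∎

*Proof of Theorem 0.2, (d) ⇒ (a) and (e) ⇒ (a).* Suppose that (a) fails for a character $\chi_0$. By Theorem 5.1, the phase game on $Q$ with phase $\overline{\chi_0\circ f}$ has rate $\rho<1$. For $\mathbb A=\mathbb Z_2$ this gives $\beta^{\rm co}(G^{\oplus n})\le\rho^n$, so (e) fails.

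Now take a strategy for $G^{\wedge n}$, with POVMs $(E^a_{p,x})_{a\in\mathbb A^n}$. For a character $\chi=(\chi_1,\dots,\chi_n)$ of $\mathbb A^n$, the operators $A_p^\chi(x)=\sum_a\chi(a)E^a_{p,x}$ are contractions. Write $x^1,\dots,x^n$ for the $n$ question tuples, and $\mathbf x_p$ for the sequence received by player $p$. By orthogonality of characters, the winning probability is
$$
\mathbb E_\chi\,\mathbb E\,\prod_{i=1}^n\overline{\chi_i(f(x^i))}\;\Big\langle\psi,\prod_pA_p^\chi(\mathbf x_p)\psi\Big\rangle,
$$
where $\chi$ is uniform. By (1.1), the inner expectation has modulus at most $\rho^{|\{i:\chi_i=\chi_0\}|}$. Hence
$$
\omega^{\rm co}(G^{\wedge n})\le\Big(1-\frac{1-\rho}{|\mathbb A|}\Big)^n,
$$
and (d) fails. ∎

## 6. Some applications and outlook

### 6.1. A game that any three coalitions can win

**Example 6.1.** Let $k\ge4$ and $\mathbb A=\mathbb Z_2$. The referee chooses a row or a column of a $k\times k$ grid uniformly, and deals its $k$ cells to the players in uniformly random order. The target is $1$ for the first row and $0$ for every other line. The questions are exchangeable.

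Any two players together know the line. So every grouping into at most three coalitions produces a game of classical value $1$, to which a three-player theorem does not apply.

However, (a) fails. Fix a Latin square with symbols $1,\dots,k$, and deal each line by giving player $p$ the cell with symbol $p$. Over the $k$ rows, player $p$ receives the same cells as over the $k$ columns. If $(-1)^f=\prod_ph_p$, then the product of $(-1)^f$ over the rows equals its product over the columns, that is, $-1=1$. By Theorem 0.2, both repetitions of this game decay exponentially.

### 6.2. A dichotomy in communication complexity

Let $G$ be as in Theorem 0.2, with $\mathbb A=\mathbb Z_2$. The players receive $n$ independent question tuples and wish to compute
$$
F_n=f(x^1)+\dots+f(x^n).
$$
They share an arbitrary entangled state and broadcast classical bits. The output is a function of the transcript.

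**Corollary 6.2.** *Either $k$ bits suffice to compute $F_n$ without error for every $n$, or there is $\rho<1$ such that every protocol with $c$ bits succeeds with probability at most $\frac12+2^{c-1}\rho^n$. In the second case bounded error requires $\Omega(n)$ bits.*

*Proof.* If (b) holds, each player broadcasts the sum of its $n$ answers.

Otherwise let $\rho<1$ be the rate of the phase $(-1)^f$. The probability of a given transcript has the form $\langle\psi,\bigotimes_pE_p(\mathbf x_p)\psi\rangle$, with positive contractions $E_p(\mathbf x_p)$. So each of the at most $2^c$ transcripts contributes at most $\rho^n$ to the correlation of the output with $F_n$. ∎

### 6.3. Other supports

A simple support which is not collapsible consists of the four-term arithmetic progressions in $\mathbb Z_5$. There any two players determine all questions, so no player is linked to a pair and Theorem 5.2 does not apply.

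Some hypothesis is needed for Theorem 0.2 as stated, because [WHKN] contains a non-symmetric game which satisfies (c) but not (a). The implications (d) ⇒ (c) and (e) ⇒ (c) may still hold for every support. We leave this open.
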